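\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\Div}{Div}
\newcommand{\R}{\mathbb R}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\epsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\II}{\mathrm{II}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\spd}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Interior curvature estimates]{Interior curvature estimates for Weingarten hypersurfaces in generic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35B45, 53C21, 53C42, 53C50}
\keywords{interior curvature estimates, Weingarten hypersurface, Codazzi equation, generic metric}

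\begin{abstract}
We prove purely interior curvature estimates for semiconvex admissible hypersurfaces of prescribed curvature $H_k=f(x,\nu)$, $k\ge3$, in Riemannian or Lorentzian manifolds whose curvature tensor satisfies an open algebraic condition. In Euclidean space such estimates are false, even for convex hypersurfaces. If $k=3$, the condition holds for a generic metric on any manifold of dimension at least $24$. For every $k$ it holds in $SU(m)$ and in its noncompact dual, if $m$ is large.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N$ be a smooth Riemannian or Lorentzian manifold of dimension $n+1$, and let $M\subset N$ be a hypersurface with unit normal $\nu$. In the Lorentzian case hypersurfaces are understood to be spacelike and unit normals timelike. We put $\sigma=\spd\nu\nu$, define the second fundamental form by $x_{ij}=-\sigma h_{ij}\nu$, and order the principal curvatures such that $\ka_1\ge\dots\ge\ka_n$. Let $H_j$ be the $j$-th elementary symmetric polynomial of the $\ka_i$ and fix $3\le k\le n$. We call $M$, or $h$, \emph{admissible} if $H_1,\dots,H_k>0$, and consider admissible solutions of
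\begin{equation}\label{eq}
H_k=f(x,\nu),
\end{equation}
where $f$ is smooth and positive.

Curvature bounds for \eqref{eq} usually come from the maximum principle and require some kind of barrier. For $f=f(x)$ Gerhardt \cite{G} estimated the curvature of closed graphs in a Riemannian manifold carrying a strictly convex function. His theorem covers general concave curvature functions, but, as he points out, the argument breaks down in Lorentzian spaces. The local estimate of Sheng, Urbas and Wang \cite{SUW}, on which he builds, needs an admissible comparison graph and degenerates where the two graphs touch; see \cite{Zhou} for a recent version. If $f$ depends on $\nu$, global estimates in $\R^{n+1}$ were proved by Guan, Ren and Wang \cite{GRW} for \emph{semiconvex} solutions, i.e., under a lower bound for $\ka_n$, and recently without this bound if $2k\ge n$, cf.\ \cite{Yan,Yang}.

An estimate is \emph{purely interior} if it involves neither a barrier nor boundary values. For $H_2$ in Euclidean space such estimates were obtained in increasing generality in \cite{WY,GQ,SY1,SY2}, and finally in all dimensions by Li and Wu \cite{LW} for the Hessian equation and by Qiu and Yan \cite{QY} for the curvature equation. For $k\ge3$ they fail. Indeed, Pogorelov's singular solution \cite{Po} of $\det D^2u=1$ in $k$ variables is a uniform limit of smooth convex solutions, and the cylinders over their graphs are convex solutions of \eqref{eq} in $\R^{n+1}$ with a fixed $f=f(\nu)$; see also Urbas \cite{U}.

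We shall show that the curvature of the ambient space can destroy these singularities, and that it generically does so if $k=3$. The reason is the Codazzi equation
\begin{equation}\label{codazzi}
(\nabla_Xh)(Y,Z)-(\nabla_Yh)(X,Z)=\spd{\bar R(X,Y)\nu}{Z}=:C_\nu(X,Y;Z).
\end{equation}
Its right-hand side is normally treated as an error term. However, it prevents $\ka_k$ from being small on average, and $\ka_k$ measures the ellipticity of \eqref{eq} in the directions in which the curvature is large.

To make this precise we use double forms, cf.\ \cite{Ku}. For a Euclidean space $V$ with orthonormal basis $(e_i)$ let $\Lambda^{p,q}=\Lambda^pV\otimes\Lambda^qV$, with the product
\[
(\alpha\otimes\beta)(\alpha'\otimes\beta')=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta'),
\]
the transposition $(\alpha\otimes\beta)^t=\beta\otimes\alpha$, and the trace $\tr(\alpha\otimes\beta)=\spd\alpha\beta$. Taking $V=\nu^\perp$ we have $h\in\Lambda^{1,1}$ and $C=C_\nu\in\Lambda^{2,1}$, and in a basis of eigenvectors
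\[
h^j=j!\sum_{\abs I=j}\ka_I\,e_I\otimes e_I,\qquad \ka_I=\prod_{i\in I}\ka_i.
\]
If $d=\sum(e_i\otimes1)\nabla_i$, then \eqref{codazzi} reads $dh=C$, hence
\begin{equation}\label{key}
d(h^{j+1})=(j+1)\,C\,h^j.
\end{equation}
Thus, if multiplication by $C$ loses no essential information, $H_{k-1}$ is a divergence of minors of order $k$, up to terms without derivatives of $h$. The next lemma shows that such a divergence is controlled by the linearized operator. We write $F=H_k$, $F_i=\partial F/\partial\ka_i$, and $(\ka|i)$ for the vector $\ka$ with $\ka_i$ omitted.

\begin{lem}\label{L:newton}
Let $Q_j=H_j^2-H_{j-1}H_{j+1}$ and $Q_0=1$. Then, for all $\ka\in\R^n$,
\begin{equation}\label{Q}
(j+1)Q_j=H_j^2+\sum_i\ka_i^2\,Q_{j-1}(\ka|i)\ge H_j^2+\sum_{\abs I=j}\ka_I^2,\qquad j\ge1.
\end{equation}
If $\ka$ is admissible, then
\begin{equation}\label{minor}
\ka_I^2\le kH_{k-1}F_i\qquad\text{whenever}\quad \abs I=k-1,\quad i\notin I.
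\end{equation}
\end{lem}

\begin{proof}
Since $H_l=H_l(\ka|i)+\ka_iH_{l-1}(\ka|i)$, there holds
\[
H_{j-1}(\ka|i)H_j-H_j(\ka|i)H_{j-1}=\ka_iQ_{j-1}(\ka|i).
\]
Multiplying by $\ka_i$ and summing we obtain the identity in \eqref{Q}, and the inequality follows by induction. In the same way
\[
Q_{k-1}(\ka|i)=F_iH_{k-1}-H_{k-2}(\ka|i)H_k\le F_iH_{k-1},
\]
which implies \eqref{minor}.
\end{proof}

The condition on the ambient space is the following.

\begin{definition}\label{D:reg}
A tensor $C\in\Lambda^{2,1}$ is \emph{$k$-regular} if there are $\omega_j\in\Lambda^{j+2,j+1}$ such that, for all admissible $h$,
\begin{equation}\label{reg1}
\spd{\omega_j}{Ch^j}\ge H_j,\qquad j=k-2,\ k-1,
\end{equation}
and if, in case $k\ge4$, there is $\delta>0$ such that, for all admissible $h$,
\begin{equation}\label{reg2}
\tr(CC^th^{k-3})\ge\delta H_{k-3}.
\end{equation}
$N$ is $k$-regular if $C_\nu$ is $k$-regular for every unit vector $\nu$, timelike in the Lorentzian case.
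\end{definition}

Since $\abs{h^j}\le cH_j$ for $j<k$, this is an open condition, and by a partition of unity the $\omega_j$ can be chosen to depend smoothly on $(x,\nu)$. In a space form $C_\nu=0$.

\begin{assumption}\label{A}
Let $(x^0,\dots,x^n)$ be a coordinate system in $N$, let $K$ be a compact set of $1$-jets of (spacelike) graphs in these coordinates, and let $\ka_0>0$. We assume that $M=\graph u$, $u\in C^\infty(\bar B_1)$, $B_1\subset\R^n$, is an admissible solution of \eqref{eq} satisfying
\[
(x,u,Du)\in K\qquad\text{and}\qquad\ka_n\ge-\ka_0.
\]
\end{assumption}

The first condition is the usual $C^1$-estimate. Our main result is:

\begin{thm}\label{T:main}
Let $N$ be $k$-regular and let $M$ satisfy Assumption~\ref{A}. Then
\[
\abs{\ka_i}\le c\qquad\text{in}\quad B_{1/2},
\]
where $c$ depends only on $k$, $N$, the coordinate system, $f$, $K$ and $\ka_0$.
\end{thm}

By the Evans--Krylov and Schauder theorems all derivatives of $u$ are then locally bounded, so that uniform limits of such hypersurfaces are smooth. For closed semiconvex solutions of \eqref{eq} we obtain the curvature bound of \cite{G} without a convex function, in both signatures, and with $f$ depending on the normal.

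The second theorem shows that $k$-regular manifolds abound.

\begin{thm}\label{T:generic}
\begin{enumerate}[\upshape(i)]
\item If $n\ge23$, the $3$-regular Riemannian metrics on a given manifold are open and dense in the Whitney $C^\infty$-topology, and the $3$-regular Lorentzian metrics are residual.
\item The quaternionic projective and hyperbolic spaces of real dimension at least $16$ are $3$-regular.
\item For every $k\ge3$ there is $m_0$ such that the symmetric spaces $SU(m)$ and $SL(m,\mathbb C)/SU(m)$ are $k$-regular if $m\ge m_0$.
\end{enumerate}
\end{thm}

\begin{rem}
We have not been able to remove the lower bound for $\ka_n$, and we prove genericity only for $k=3$. The bound $n\ge23$ is presumably not optimal. The constant in Theorem~\ref{T:main} is not explicit, since one step is a compactness argument.
\end{rem}

\begin{rem}
That a generic metric excludes flat configurations is known from the work of Murphy and Wilhelm \cite{MW} on totally geodesic submanifolds and of Lytchak and Petrunin \cite{LP} on convex sets. The use of a Jacobi inequality together with the Legendre--Lewy transformation, and of Savin's theorem in a compactness argument, is taken from Shankar and Yuan \cite{SY1,SY2}. Our Jacobi inequality rests on a concavity inequality of Zhang \cite{Zh}, and our Sobolev inequality on a theorem of Serre \cite{Se}. The new ingredients are the use of \eqref{key} in Lemmas~\ref{L:codazzi} and~\ref{L:FK}, and Lemma~\ref{L:noedge}.
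\end{rem}

\section{Curvature estimates}

In this section and the next the hypotheses of Theorem~\ref{T:main} are in force, and $c$ denotes constants depending only on the data listed there. We identify $M$ with $\bar B_1$. Integrals without a specified measure refer to the induced volume $dM$, and pointwise calculations are done in an orthonormal frame diagonalizing $h$. With $F^{ij}=\partial F/\partial h_{ij}$ we set
\[
L\phi=F^{ij}\phi_{;ij},\qquad\abs{D\phi}_F^2=F^{ij}\phi_i\phi_j,
\]
\[
S=H_{k-1},\qquad E=\sum F_i\ka_i^2,\qquad a=\ka_k,\qquad d\mu=Sa^2\,dM.
\]
Our aim is to show that the curvature is bounded as soon as the set where it is large has small $\mu$-measure.

We recall some well-known properties of admissible $\ka$, cf.\ \cite[Section 2]{Zh}: $a>0$, $\abs{\ka_i}\le na$ for $i\ge k$,
\begin{gather*}
\ka_1\cdots\ka_j\le H_j\le c\,\ka_1\cdots\ka_j\quad(j<k),\qquad
\tfrac kn H_k\ka_1^{-1}\le F_1\le\dots\le F_n\le cS,\\
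E=H_1H_k-(k+1)H_{k+1}.
\end{gather*}
In particular $\ka_1,S\ge c^{-1}$, and
\begin{equation}\label{grad}
\ka_1\le cE,\qquad\abs{D\phi}\le c\sqrt E\,\abs{D\phi}_F.
\end{equation}

\begin{lem}\label{L:alg}
There holds $a\le c$ and, with a suitable constant $c_0$,
\begin{gather}
\prod_iF_i\ge c^{-1}S^{n-2}a^{2k-2},\label{det}\\
c^{-1}Sa^2\le c_0-H_{k+1}\le c(1+Sa^2).\label{Hk1}
\end{gather}
\end{lem}

\begin{proof}
Every negative term of $H_k$ contains a factor in $[-\ka_0,0)$. Hence $H_k\ge\ka_1\cdots\ka_{k-1}(a-c\ka_0)$, and $a$ is bounded. By \eqref{minor}, $cF_i\ge Sa^2\ka_i^{-2}$ for $i<k$ and $cF_i\ge S$ for $i\ge k$, which gives \eqref{det}. Finally, $\abs{H_{k+1}}\le cSa^2$, while $H_k^2-SH_{k+1}\ge c^{-1}S^2a^2$ by \eqref{Q}.
\end{proof}

If $\chi$ is a smooth tensor depending only on $(x,\nu)$, then the Gau{\ss} and Weingarten formulas imply
\begin{equation}\label{chi1}
\abs{\nabla_i\chi}\le c(1+\abs{\ka_i}).
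\end{equation}
If $\chi$ is a scalar, then we also have
\begin{equation}\label{chi2}
\abs{L\chi}+\abs{D\chi}_F^2\le c(S+E),
\end{equation}
because $F^{ij}h_{il;j}=f_l+O(S)$, and $\abs{f_l}\le c\ka_1\le cE$.

Replacing $x^0$ by $-x^0$ if necessary, we may assume that
\[
\tilde v=\spd\eta\nu\ge c^{-1},\qquad\eta=-\partial/\partial x^0.
\]
As in \cite{G}, this function produces the term $E$ with a good sign.

\begin{lem}\label{L:theta}
There is a smooth function $\Theta=\Theta(x,\nu)$, independent of $M$, such that $L\Theta\ge E-cS$.
\end{lem}

\begin{proof}
We have
\[
L\tilde v=-\sigma\tilde vE+\sum f_l\eta_l+O\Big(\sum F_i(1+\abs{\ka_i})\Big).
\]
Since $f_l=\ka_lf_{\nu^l}+O(1)$ and $\tilde v_l=\ka_l\eta_l+O(1)$, the second term is bounded by $c\abs{D\tilde v}+c$. In view of \eqref{grad}, $\varphi=-\sigma\tilde v$ satisfies
\[
L\varphi\ge\tfrac12\tilde vE-cS-c\abs{D\varphi}_F^2.
\]
Take for $\Theta$ a large multiple of $e^{\lambda\varphi}$, with $\lambda$ large.
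\end{proof}

\begin{lem}[Jacobi inequality]\label{L:jacobi}
There are positive constants $\lambda,\e,z_0$ such that $z=\ka_1^{-\e}e^{-\e\lambda\Theta}$ satisfies
\begin{equation}\label{jacobi}
Lz\le cSz\qquad\text{in}\quad\{z<z_0\},
\end{equation}
in the viscosity sense and in the sense of distributions.
\end{lem}

\begin{proof}
Write $F_{pq}=\partial^2F/\partial\ka_p\partial\ka_q$, which is positive for $p\ne q$. By \cite[Lemma 1.1]{Zh} there is $0<\delta\le\frac12$ such that
\begin{equation}\label{zhang}
-\sum_{p\ne q}F_{pq}\xi_p\xi_q+c\Big(\sum F_i\xi_i\Big)^2+2\sum_{p>1}\frac{F_p\xi_p^2}{\ka_1+\ka_0+1}\ge(1+\delta)\frac{F_1\xi_1^2}{\ka_1}
\end{equation}
for all $\xi\in\R^n$, provided $\ka$ is admissible, $\ka_n\ge-\ka_0$ and $\ka_1\ge c$. The constants are uniform for $c^{-1}\le H_k\le c$, as one sees by scaling to $H_k=1$ and enlarging the semiconvexity constant.

Let $\psi\ge\ka_1$ be smooth, with equality at a point where $\ka_1$ is large and has multiplicity $r$. At this point, cf.\ \cite[Lemma 5]{BCD},
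\[
h_{pq;i}=\psi_i\delta_{pq}\quad(p,q\le r),\qquad
\psi_{;ii}\ge h_{11;ii}+2\sum_{p>r}\frac{h_{1p;i}^2}{\ka_1-\ka_p}.
\]
Put $\xi_p=h_{pp;1}$. By \eqref{codazzi}, $h_{1p;1}=\psi_p+O(1)$ and $h_{1p;p}=\xi_p+O(1)$. In particular, $\psi_p$ and $\xi_p$ are bounded for $1<p\le r$. The Ricci identities together with the Gau{\ss} and Codazzi equations yield
\[
\sum F_ih_{11;ii}=\sum F_ih_{ii;11}+\sigma(kf\ka_1^2-\ka_1E)+O(\ka_1S).
\]
Differentiating \eqref{eq} we get $\abs{\sum F_i\xi_i}\le c\ka_1$ and
\[
\sum F_ih_{ii;11}\ge-\sum_{p\ne q}F_{pq}\xi_p\xi_q+2\sum_{p>r}F_{1p}h_{1p;1}^2-c\abs{D\psi}-c\ka_1^2.
\]
Since $(\ka_1-\ka_p)F_{1p}=F_p-F_1$ and $\ka_1^2\le c\ka_1E$, we infer
\[
L\psi\ge-\sum_{p\ne q}F_{pq}\xi_p\xi_q+2\sum_{p>r}\frac{F_p(h_{1p;p}^2+h_{1p;1}^2)}{\ka_1+\ka_0}-c\abs{D\psi}-c\ka_1(S+E).
\]
Now $h_{1p;p}^2/(\ka_1+\ka_0)\ge\xi_p^2/(\ka_1+\ka_0+1)-c$, and likewise for $h_{1p;1}$ and $\psi_p$. Using \eqref{zhang} and $\xi_1=\psi_1$ we deduce
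\[
L\psi\ge(1+\delta)\ka_1^{-1}\abs{D\psi}_F^2-c\abs{D\psi}-c\ka_1(S+E),
\]
and therefore, by \eqref{grad},
\[
L\log\psi\ge\tfrac\delta2\abs{D\log\psi}_F^2-c(S+E).
\]
If we choose first $\lambda$ large and then $\e$ small, Lemma~\ref{L:theta} and \eqref{chi2} show that $b=\log\psi+\lambda\Theta$ satisfies $Lb\ge\e\abs{Db}_F^2-cS$. This is \eqref{jacobi} in the viscosity sense. As $z$ is locally semiconcave, the inequality also holds almost everywhere and in the sense of distributions.
\end{proof}

We now exploit the ambient curvature.

\begin{lem}\label{L:codazzi}
Every Lipschitz function $\psi\ge0$ with compact support in $B_1$ satisfies
\begin{align}
\int H_{k-2}\psi&\le c\int\big(\sqrt S\,\abs{D\psi}_F+S\psi\big),\label{U1}\\
\int S\psi&\le c\int a\big(\sqrt S\,\abs{D\psi}_F+S\psi\big).\label{U2}
\end{align}
\end{lem}

\begin{proof}
Let $j=k-2$ or $j=k-1$. From \eqref{reg1}, \eqref{key} and \eqref{chi1} we obtain
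\begin{align*}
(j+1)\int H_j\psi&\le-\int\sum_i\spd{\nabla_i(\psi\omega_j)}{(e_i\otimes1)h^{j+1}}\\
&\le c\int\sum_{\abs I=j+1}\ \sum_{i\notin I}\abs{\ka_I}\big(\abs{\psi_i}+(1+\abs{\ka_i})\psi\big).
\end{align*}
It is essential that only indices $i\notin I$ occur. If $\abs I=k-1$, then $\abs{\ka_I}\le c\sqrt{SF_i}$ by \eqref{minor}, and $\abs{\ka_I}(1+\abs{\ka_i})\le cS(1+a)\le cS$, which proves \eqref{U1}. If $\abs I=k$, then $I$ contains an index $p\ge k$, and splitting off the factor $\abs{\ka_p}\le na$ we get \eqref{U2}.
\end{proof}

The tensor $F^{ij}$ is not divergence free. From $(k-1)!\,F^{ij}=\tr((e_i\otimes e_j)h^{k-1})$, \eqref{key} and its transpose we compute
\begin{align*}
(k-2)!\,F^{ij}{}_{;i}&=\tr\big((1\otimes e_j)Ch^{k-2}\big),\\
(k-2)!\,F^{ij}{}_{;ij}&=\sum_j\tr\big((1\otimes e_j)(\nabla_jC)h^{k-2}\big)-(k-2)\tr(CC^th^{k-3}).
\end{align*}
Again only minors $\ka_I$ with $j\notin I$ contribute to the terms containing $1\otimes e_j$. The last trace is bounded if $k=3$, and positive by \eqref{reg2} if $k\ge4$. Hence
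\begin{equation}\label{div}
\sum_j(1+\abs{\ka_j})\abs{F^{ij}{}_{;i}}\le c(H_{k-2}+S),\qquad F^{ij}{}_{;ij}\le c(H_{k-2}+S).
\end{equation}

Next we introduce the Legendre--Lewy coordinates. In the coordinates $(x^i)$ the difference $\tilde v^{-1}h_{ij}-\partial_i\partial_ju$ is a smooth function of $(x,u,Du)$. Thus, for a fixed large $\lambda_0$, the function $U=u+\frac{\lambda_0}2\abs x^2$ satisfies $D^2U\ge I$, and $D^2U$ is bounded above and below by multiples of $h+(\ka_0+1)g$, where $g$ is the induced metric. The components of $y=DU$ are therefore coordinates on $M$. They are bounded smooth functions of $(x,\nu)$, and
\begin{equation}\label{rho}
dM=\rho\,dy,\qquad c^{-1}\le\rho\prod_i(1+\abs{\ka_i})\le c,\qquad\rho\,(S+E)\le c.
\end{equation}
In particular, $\int S\le c$.

\begin{lem}\label{L:FK}
Let $\phi$ be Lipschitz with compact support in $B_1$ and put $\mc E(\phi)=\int(\abs{D\phi}_F^2+S\phi^2)$. Then
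\begin{equation}\label{FK}
\int S\phi^2\le c\,\mu(\{\phi\ne0\})^{\frac1{2n}}\,\mc E(\phi).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{U1}, $\int H_{k-2}\phi^2\le c\,\mc E(\phi)$. Multiplying the inequality of Lemma~\ref{L:theta} by $\phi^2$ and integrating by parts we find, in view of \eqref{chi2} and \eqref{div},
\[
\int E\phi^2\le c\int\Big(\abs\phi\,\abs{D\phi}_F\sqrt{S+E}+(H_{k-2}+S)\phi^2\Big),
\]
hence $\int E\phi^2\le c\,\mc E(\phi)$.

Serre's inequality \cite[Theorem 2.3]{Se} states that a compactly supported Lipschitz field $\mc A$ of positive semidefinite symmetric matrices in $\R^n$ satisfies
\[
\int(\det\mc A)^{\frac1{n-1}}dy\le c(n)\Big(\int\abs{\Div\mc A}\,dy\Big)^{\frac n{n-1}}.
\]
We apply it to $\mc A^{pq}=\rho\,\phi^2F^{ij}y^p_iy^q_j$. Since $\partial\mc A^{pq}/\partial y^q=\rho\,(\phi^2F^{ij}y^p_i)_{;j}$, the preceding estimates together with \eqref{chi2} and \eqref{div} give $\int\abs{\Div\mc A}\,dy\le c\,\mc E(\phi)$. On the other hand, $\det\mc A=\phi^{2n}\rho^{n-2}\prod F_i$. Because of \eqref{det} and $S\le c\rho^{-1}$,
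\[
(\det\mc A)^{\frac1{n-1}}dy=\abs\phi^{\frac{2n}{n-1}}\Big(\rho^{-1}\prod F_i\Big)^{\frac1{n-1}}dM\ge c^{-1}\abs\phi^{\frac{2n}{n-1}}S\,a^{\frac{2k-2}{n-1}}\,dM.
\]
As $a$ is bounded and $k\le n$, we conclude
\[
\Big(\int\abs\phi^{\frac{2n}{n-1}}d\mu\Big)^{\frac{n-1}n}\le c\,\mc E(\phi).
\]
Finally, \eqref{U2} with $\psi=\phi^2$ and H\"older's inequality imply
\[
\Big(\int S\phi^2\Big)^2\le c\,\mc E(\phi)\int\phi^2d\mu\le c\,\mu(\{\phi\ne0\})^{\frac1n}\mc E(\phi)^2.\qedhere
\]
\end{proof}

\begin{lem}\label{L:degiorgi}
There is $\e_0>0$, depending only on the data, with the following property. If $0<t<z_0$ and $\mu(B_{3/4}\cap\{z<t\})\le\e_0$, then $z\ge t/2$ in $B_{1/2}$.
\end{lem}

\begin{proof}
For $0\le s<s'\le\frac12$ and $\frac12\le R'<R\le\frac34$ put
\[
\gamma=(1-z/t-s)_+,\qquad Y(s,R)=\int_{B_R\cap\{\gamma>0\}}S,\qquad r=R-R'.
\]
Let $\zeta$ be a standard cut-off function supported in $B_R$ and equal to $1$ in $B_{R'}$. We have $\gamma\le1$ and, by \eqref{jacobi}, $L\gamma^2\ge2\abs{D\gamma}_F^2-cS\gamma$ in the sense of distributions. Integrating by parts twice and using \eqref{div} we obtain
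\[
2\int\zeta^2\abs{D\gamma}_F^2\le cY(s,R)+\int\gamma^2(F^{ij}\zeta^2)_{;ij}\le\frac c{r^2}Y(s,R)+\frac cr\int H_{k-2}\,\zeta\gamma^2.
\]
By \eqref{U1} with $\psi=\zeta\gamma^2$, the last term does not exceed $\int\zeta^2\abs{D\gamma}_F^2+cr^{-2}Y(s,R)$. Thus $\mc E(\zeta\gamma)\le cr^{-2}Y(s,R)$.

The $\mu$-measure of $\{\zeta\gamma\ne0\}$ is at most $\min(\e_0,cY(s,R))$. Hence \eqref{FK} yields, with $\beta=1/(4n)$,
\[
Y(s',R')\le\frac{c\,\e_0^\beta}{(s'-s)^2(R-R')^2}\,Y(s,R)^{1+\beta}.
\]
The numbers $Y_i=Y(\frac12-2^{-i-1},\frac12+2^{-i-2})$ therefore satisfy $Y_{i+1}\le c\,\e_0^\beta16^iY_i^{1+\beta}$. Since $Y_0\le c$, they tend to zero if $\e_0$ is small.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

It remains to show that $\mu$ does not concentrate where the curvature is large. This part of the argument does not use the $k$-regularity.

We consider the Legendre transform
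\[
w(y)=\max_{x\in\bar B_1}\big(x\cdot y-U(x)\big),\qquad0\le D^2w\le I.
\]
Where $\abs{Dw}<1$ it is smooth, with $x=Dw$ and $W=D^2w=(D^2U)^{-1}$. The $1$-jet $J=(y,w,Dw)$ determines that of $u$. The $\ka_i$ are the eigenvalues of $W^{-1}-A$ with respect to $G=\tilde v^{-1}g$, where the symmetric matrices $A$ and $G$ are smooth functions of $J$. We let $J$ vary in a small neighbourhood of the compact set corresponding to $K$.

Define functions $P_i(W,J)$ by
\begin{equation}\label{P}
\sum_iP_i\,t^{n-i}=\det\big(I+W(tG-A)\big)/\det G.
\end{equation}
They are linear combinations of the minors of $W$, and $P_i=H_i\det W$ if $W>0$. Put
\[
\Phi=fP_0-P_k,\qquad P=c_0P_0-P_{k+1}.
\]
Let $\mc S_0$ be the set of all $(W,J)$ with $W>0$ for which $\ka$ is admissible and $H_k=f$, and let $\mc S$ be its closure. Then $\Phi=0$ on $\mc S$. We call $(W,J)\in\mc S$ \emph{elliptic} if $\Phi_W=\partial\Phi/\partial W$ is positive definite there.

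On $\mc S_0$ the $\ka_i$ are bounded from below, so Lemma~\ref{L:alg} applies, after enlarging the constants. Moreover, $\Phi_W=\tilde v\det W\cdot W^{-1}(F^{ij})W^{-1}$ on $\mc S_0$, hence
\[
\Phi_W>0,\qquad\det\Phi_W\ge c^{-1}(S\det W)^{n-2}a^{2k-2}.
\]
If $P>0$ at a point of $\mc S\setminus\mc S_0$, then $\det W=0$ there, and by \eqref{Hk1} the product $Sa^2\det W$ is bounded away from zero at nearby points of $\mc S_0$. Since $a$ and $S\det W$ are bounded there, each of them is bounded away from zero. We conclude that
\begin{equation}\label{elliptic}
\text{every point of $\mc S$ with $P>0$ is elliptic.}
\end{equation}

\begin{lem}\label{L:order}
\begin{enumerate}[\upshape(i)]
\item If $(W_1,J),(W_2,J)\in\mc S$ and $W_1\le W\le W_2$, then $(W,J)\in\mc S$.
\item Let $(W_0,J_0)\in\mc S$ be elliptic. Then there is a function $\hat\Phi(W,J)$, defined for all symmetric $W$ and for $J$ near $J_0$, which is nondecreasing in $W$ and vanishes on $\mc S_0\cap\{W\le I\}$. Near $(W_0,J_0)$ it is smooth, uniformly elliptic, and has the same zeros as $\Phi$.
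\end{enumerate}
\end{lem}

\begin{proof}
(i) $\mc S_0$ is the boundary, relative to $\{W>0\}$, of the open set $\mc U$ where $\ka$ is admissible and $H_k>f$. Approximate $(W_i,J)$ by $(W_i',J_i')\in\mc S_0$. Adding a small multiple of $I$ to $W$ we get a matrix larger than $W_1'$, and so a point close to $(W,J)$ outside $\mc U$. Next write $W=W_2^{1/2}XW_2^{1/2}$ with $0\le X\le I$, and approximate $X$ by $0<X'<I$. The matrix $(W_2')^{1/2}X'(W_2')^{1/2}$ is positive definite and smaller than $W_2'$, so it gives a point of $\mc U$ close to $(W,J)$. The segment between the two points meets $\mc S_0$.

(ii) Call two matrices comparable if their difference is semidefinite. By (i) and the ellipticity, no $W\ne W_0$ with $(W,J_0)\in\mc S$ is comparable with $W_0$. Let $\mc N$ be a ball around $W_0$ in which $\Phi_W>0$ for $J$ near $J_0$. By compactness there is a smaller ball $\mc N'$ such that, for $J$ near $J_0$, any $W\le I$ with $(W,J)\in\mc S$ which is comparable with an element of $\mc N'$ lies in $\mc N$. Consequently, no two elements of
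\[
\mc T_J=\{W\le I:(W,J)\in\mc S_0\}\cup\{W\in\mc N':\Phi(W,J)=0\}
\]
differ by a definite matrix. The function
\[
\hat\Phi(W,J)=\sup_{W'\in\mc T_J}\lambda_{\min}(W-W')
\]
is therefore zero on $\mc T_J$. It is nondecreasing, and $\hat\Phi(W+tI,J)=\hat\Phi(W,J)+t$. Hence it coincides near $(W_0,J_0)$ with the smooth solution $t$ of $\Phi(W-tI,J)=0$.
\end{proof}

Now let $M_l$ be any sequence of hypersurfaces satisfying Assumption~\ref{A}. Passing to a subsequence we may assume $U_l\to U$ uniformly and $w_l\to w$ in $C^1_{\mathrm{loc}}$, where from now on $U$, $u$ and $w$ refer to the limit.

\begin{lem}\label{L:noedge}
Let $w$ be twice differentiable at $y_0$, with $2$-jet $(W_0,J_0)$ and $\abs{Dw(y_0)}<1$. Then $(W_0,J_0)\in\mc S$. If $P(W_0,J_0)>0$, then $w_l\to w$ smoothly near $y_0$, and $\det W_0>0$.
\end{lem}

\begin{proof}
Touching $w_l$ near $y_0$ from above and from below by quadratic polynomials with Hessians $W_0\pm\e I$, and passing to the limit, we find $(W_1,J_0),(W_2,J_0)\in\mc S$ with $W_1\le W_0\le W_2$. Hence $(W_0,J_0)\in\mc S$. Assume now $P(W_0,J_0)>0$, so that this point is elliptic.

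\medskip
\emph{Step} 1: \emph{Smooth convergence.} We use Savin's theorem \cite[Theorem 1.1]{Sa}. Let $\Psi(W,p,s,y)$ be nondecreasing in $W$, of class $C^2$ and uniformly elliptic for $\abs W,\abs p,\abs s\le\delta$, and let $\Psi(0,0,0,y)=0$. Then a viscosity solution of $\Psi=0$ in $B_1$ has $C^{2,\alpha}(B_{1/2})$-norm at most $\delta$, provided its supremum norm is small in terms of $n$, $\alpha$, $\delta$ and these bounds for $\Psi$.

By the local solvability of elliptic equations there is a smooth solution $q$ of $\Phi=0$ near $y_0$ with $2$-jet $(W_0,J_0)$. Both $q$ and $w_l$ solve $\hat\Phi=0$ near $y_0$. Thus the functions $r^{-2}(w_l-q)(y_0+ry)$ solve equations of Savin's type, with bounds independent of $r$. They are as small as we like, if first $r$ is chosen small and then $l$ large. Savin's theorem and the Schauder estimates give the smooth convergence.

\medskip
\emph{Step} 2: \emph{A degenerate Hessian produces an edge.} Suppose $\det W_0=0$. Then $z_l(y_0)\to0$. In the coordinates $y$ the operators $\rho L$ have bounded coefficients, by \eqref{chi2} and \eqref{rho}. Their principal parts are comparable with $\Phi_W$, so they are uniformly elliptic near $y_0$. The weak Harnack inequality for viscosity supersolutions, applied to $\min(z_l,z_0)$, shows that $z_l\to0$ in measure near $y_0$. Hence $\det D^2w\equiv0$ there.

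Moving $y_0$ slightly, we may assume that $D^2w$ has constant rank $n-j$ near $y_0$. Here $1\le j\le k-1$, because $\ka_k$ is bounded. The map $Dw$ sends a neighbourhood of $y_0$ onto a smooth submanifold $Z$ of dimension $n-j$ through $x_0=Dw(y_0)$, and $U|_Z$ is smooth, since $U(Dw)=y\cdot Dw-w$.

For $x\in Z$ let $\Pi_x$ be the affine $j$-plane of those $y$ for which $x$ is a critical point of the function $x'\mapsto U(x')-x'\cdot y$ on $Z$, and let $\mc H(x,y)$ be the Hessian at this critical point. Near a point where $\mc H>0$, the relation $y\in\Pi_x$ can be solved for $x$, and it defines a smooth function
\[
\hat w(y)=x\cdot y-U(x)\le w(y).
\]
There holds $D\hat w=x$, and $D^2\hat w$ equals $\mc H^{-1}$ on $T_xZ$ and vanishes on its orthogonal complement. Near $y_0$ we have $\hat w=w$.

The vector $y$ determines a unit normal $\nu$ of the submanifold $\graph u|_Z\subset N$, and the second fundamental form of this submanifold in the direction $\nu$ is $\II^\nu=\tilde v\,(\mc H-A|_{T_xZ})$. Therefore \eqref{P} shows that, for the $2$-jet of $\hat w$,
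\begin{equation}\label{edge}
P_i=0\quad(i<j),\qquad P_i=\vartheta\,H_{i-j}(\II^\nu)\quad(i\ge j),
\end{equation}
with a factor $\vartheta>0$. Put $s=k-j\ge1$. For $x\in Z$ near $x_0$, the homogeneous polynomial $\nu\mapsto H_s(\II^\nu)$ vanishes on an open set of unit normals, hence identically. Thus $\hat w$ solves $\Phi=0$ near \emph{every} $y\in\Pi_{x_0}$ where it is defined.

\medskip
\emph{Step} 3: \emph{The edge cannot end.} Take a line in $\Pi_{x_0}$ through $y_0$. Let $(y_-,y_+)$ be the maximal open interval around $y_0$ on this line consisting of points $y$ such that $\mc H(x_0,y)>0$, $w=\hat w$ near $y$, and $P>0$. It is contained in the subdifferential of $U$ at $x_0$ and hence bounded. On it $\mc H\ge I$. So $\hat w$ is still defined near $y_\pm$, it touches $w$ from below at $y_\pm$, and its $2$-jets at these points belong to $\mc S$.

Suppose that $P$ vanishes for both of these jets. By \eqref{edge} the two forms $\II^{\nu_\pm}$ then satisfy $H_1,\dots,H_{s-1}\ge0$ and $H_s=H_{s+1}=0$. By \eqref{Q} their rank is less than $s$, so all their elementary symmetric functions are nonnegative, and $\II^{\nu_\pm}\ge0$. The normal $\nu_0$ belonging to $y_0$ is a positive combination of $\nu_-$ and $\nu_+$, hence $\II^{\nu_0}\ge0$. Together with $H_s(\II^{\nu_0})=0$ this forces $H_{s+1}(\II^{\nu_0})=0$, contradicting $P>0$ at $y_0$.

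Therefore $P>0$ for the jet of $\hat w$ at one endpoint, say $y_+$, and this jet is elliptic by \eqref{elliptic}. Take $\hat\Phi$ from Lemma~\ref{L:order} for this jet. The $w_l$ solve $\hat\Phi=0$ near $y_+$. Hence $w$ is a viscosity solution of $\Phi=0$ with respect to all test functions which are $C^2$-close to $\hat w$. Hopf's proof of the strong maximum principle uses only such test functions, and we conclude $w=\hat w$ near $y_+$. This contradicts the maximality of the interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $z$ is comparable with $\ka_1^{-\e}$, it suffices by Lemma~\ref{L:degiorgi} to exclude the existence of a sequence $M_l$ with
\[
\mu_l(B_{3/4}\cap\{\ka_1>l\})>\e_0.
\]
Given such a sequence, let $w$ be a limit as above. The compact set $\Omega=\{\abs{Dw}\le\frac78\}$ contains $DU_l(B_{3/4})$ for large $l$. Let $O$ be the open set of points near which $w_l\to w$ smoothly and $\det D^2w>0$. By Lemma~\ref{L:noedge}, $P[w]=P(D^2w,J)$ vanishes almost everywhere in $\Omega\setminus O$. Given $\delta>0$, we can thus choose a compact set $O'\subset O\cap\Omega$ with $\int_{\Omega\setminus O'}P[w]\,dy<\delta$.

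On $O'$ the curvatures of the $M_l$ are uniformly bounded. Using \eqref{Hk1} and \eqref{rho} we infer, for large $l$,
\[
\e_0\le c\int_{\Omega\setminus O'}P[w_l]\,dy.
\]
The minors of $D^2w_l$ converge weakly$^*$ in $L^\infty$ to those of $D^2w$, and the coefficients of $P$ converge uniformly. Hence $\e_0\le c\,\delta$, which is absurd for small $\delta$.
\end{proof}

\section{Proof of Theorem~\ref{T:generic}}

For $k=3$ we use the following criterion, which is valid over $\R$ and over $\mathbb C$.

\begin{lem}\label{L:inj}
Let $C\in\Lambda^{2,1}$. Suppose there are vectors $X_i,Z_s$, $1\le i,s\le3$, such that $C(X_i,X_j;Z_s)=0$ and the nine linear forms $C(X_i,\cdot\,;Z_s)$ are independent. Then $T\mapsto CT$ is injective on $\{T\in\Lambda^{2,2}:T=T^t\}$. A real tensor with this injectivity property is $3$-regular.
\end{lem}

\begin{proof}
Let $CT=0$. Write $\varrho_Z=C(\cdot,\cdot\,;Z)$, $\varrho_s=\varrho_{Z_s}$ and $\pi_1=T(\cdot,\cdot\,;Z_2,Z_3)$, and define $\pi_2,\pi_3$ cyclically. Then
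\begin{equation}\label{syz}
\varrho_1\wedge\pi_1+\varrho_2\wedge\pi_2+\varrho_3\wedge\pi_3=0.
\end{equation}
Inserting $X_1,X_2,X_3$ we find $\pi_s(X_1,X_2)=0$.

The hypothesis persists if we perturb the $Z_s$ and $X_1$ arbitrarily, perturb $X_2$ arbitrarily within the common kernel of the $\varrho_t(X_1,\cdot)$, and adjust $X_3$. Hence
\[
\pi_s(X,\cdot)=\sum_t\lambda_{st}(X)\,\varrho_t(X,\cdot)
\]
for $X$ near $X_1$, and in the same way for $X$ near $X_2$ or near $X_1+X_2$. For $X$ near $X_1$ and $X'$ near $X_2$, additivity and independence imply $\lambda_{st}(X)=\lambda_{st}(X+X')=\lambda_{st}(X')$. Thus $\pi_s=\sum\lambda_{st}\varrho_t$ with constant coefficients. Inserting $X_1,X_2$ in \eqref{syz} shows that $(\lambda_{st})$ is skew, i.e.,
\[
T(\cdot,\cdot\,;Z_s,Z_t)=\lambda_s\varrho_t-\lambda_t\varrho_s
\]
for certain numbers $\lambda_1,\lambda_2,\lambda_3$.

This holds for all nearby triples $(Z_s)$. The number $\lambda_1$ is determined by $(Z_1,Z_2)$ as well as by $(Z_1,Z_3)$, so it depends only on $Z_1$, and similarly $\lambda_2$ depends only on $Z_2$. As $T$ is multilinear, both are restrictions of linear forms, and these coincide because $T(\cdot,\cdot\,;Z,Z)=0$. So there is a linear form $\lambda$ with
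\[
T(\cdot,\cdot\,;Z,Z')=\lambda(Z)\varrho_{Z'}-\lambda(Z')\varrho_Z\qquad\text{for all }Z,Z'.
\]
Since $T=T^t$, each of these $2$-forms vanishes on $\ker\lambda\times\ker\lambda$ and has rank at most $2$. If $\lambda\ne0$, we may assume $\lambda(Z_1)\ne0$, and then the three forms $\pi_3(X_i,\cdot)$ are independent, a contradiction. Hence $T=0$.

If $h$ is symmetric and $Ch=0$, then $Chg=0$, so $hg=0$ and $h=0$. Consequently, for $j=1,2$ the trace on the symmetric elements of $\Lambda^{j,j}$ factors through multiplication by $C$, and \eqref{reg1} can be satisfied with equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:generic} \textup{(i)} and \textup{(ii)}]
Let $\mc W\subset\Lambda^{2,1}\otimes\mathbb C$ be the space of tensors satisfying the first Bianchi identity. Let $\mc B\subset\mc W$ be the algebraic cone on which the injectivity in Lemma~\ref{L:inj} fails. The tensors
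\[
C=\sum_{i,s\le9<p}b_{isp}\big\{(e_i\wedge e_p)\otimes e_s+(e_i\wedge e_s)\otimes e_p\big\}
\]
form a linear subspace $\mc W_0\subset\mc W$. Divide $\{1,\dots,9\}$ into three triples. Restricting each of $i$ and $s$ to one of the triples, we obtain nine matrices $(b_{(is),p})$ of size $9\times(n-9)$ without common entries. If one of them has rank $9$, then Lemma~\ref{L:inj} applies. Hence $\mc B\cap\mc W_0$ has codimension at least $9(n-17)$ in $\mc W_0$. Every component of $\mc B$ contains the origin, so $\mc B$ has at least this codimension in $\mc W$, and the same is true of the real points.

For a given $1$-jet of the metric and a given $\nu$, the affine map sending the second derivatives of the metric to $C_\nu$ is onto the real tensors in $\mc W$. The unit vectors depend on $n$ parameters. Thus the $2$-jets of metrics for which some $C_\nu$ lies in $\mc B$ form, in local coordinates, a semialgebraic set of codimension at least $9(n-17)-n$. This number exceeds $n+1$ if $n\ge23$. By Thom's transversality theorem, applied to the strata, a residual set of metrics avoids these jets. In the Riemannian case $3$-regularity is an open property of the metric, because the unit spheres are compact. This proves (i).

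In a quaternionic space form let $J_1,J_2,J_3$ span the quaternionic structure. If $X$ and $Y$ are orthogonal to the quaternionic line of $\nu$, then $C_\nu(X,Y;J_s\nu)$ is a fixed nonzero multiple of $\spd{J_sX}Y$. Choose $X_1,X_2,X_3$ such that the quaternionic lines of $\nu,X_1,X_2,X_3$ are mutually orthogonal. Then Lemma~\ref{L:inj} applies with $Z_s=J_s\nu$, which proves (ii).
\end{proof}

For general $k$ it suffices that $C$ is trace free and spread over many directions.

\begin{lem}\label{L:spread}
For every $k$ there is $\delta>0$, independent of $n$, with the following property. If $0\ne C\in\Lambda^{2,1}$ satisfies $\sum_pC(e_p,\cdot\,;e_p)=0$ and
\begin{equation}\label{spread}
\abs{C(X,\cdot\,;\cdot)}^2+\abs{C(\cdot,\cdot\,;X)}^2\le\delta\abs C^2\qquad\text{for }\abs X=1,
\end{equation}
then $C$ is $k$-regular.
\end{lem}

\begin{proof}
Let $\abs C=1$. We show that, for admissible $h$ and $j<k$,
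\begin{equation}\label{trace}
\tr(CC^th^j)\ge\tfrac12\,j!\,H_j.
\end{equation}
This contains \eqref{reg2}. Since $CC^t=C^tC$, it also gives \eqref{reg1}, with $\spd{\omega_j}\cdot=2\tr(C^t\,\cdot)$.

For arbitrary $C$ there holds $\tr(CC^t)=\abs C^2-\abs{\sum_pC(e_p,\cdot\,;e_p)}^2$. We diagonalize $h$ and apply this formula to the restriction of $C$ to the span of the $e_p$, $p\notin I$. If $\chi_p$ is the indicator of $p\in I$ and $b_{pq}=C_{pq;p}$, we obtain
\[
\tr(CC^t\,e_I\otimes e_I)=\sum_{p<q,\,r}C_{pq;r}^2(1-\chi_p)(1-\chi_q)(1-\chi_r)-\sum_q(1-\chi_q)\Big(\sum_p\chi_pb_{pq}\Big)^2.
\]
Using $\chi_p^2=\chi_p$, write the right-hand side as $1+\sum\gamma_T\prod_{p\in T}\chi_p$, where the sum extends over the sets $T$ with $1\le\abs T\le3$.

We claim $\sum\gamma_T^2\le c\,\delta$ with an absolute constant $c$. The coefficients coming from the first sum are bounded by $\delta$, and their absolute values add up to at most $7$. Those coming from the second sum are sums of boundedly many terms $\pm(bb^t)_{pp'}$ and $\pm b_{pq}b_{p'q}$. Each of these two arrays has square sum at most $\delta$, because $\abs b\le1$ and, by \eqref{spread}, the operator norm of $b$ is at most $\sqrt\delta$. This proves the claim.

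Multiplying by $\ka_I$ and summing over $\abs I=j$ we get
\[
\frac1{j!}\tr(CC^th^j)=H_j+\sum_T\gamma_T\,\ka_TH_{j-\abs T}(\ka|T).
\]
Iterating \eqref{Q} yields
\[
\sum_T\ka_T^2H_{j-\abs T}(\ka|T)^2\le c(k)\,Q_j\le c(k)\,H_j^2,
\]
where the last step uses $H_{j-1}H_{j+1}\ge0$. Now \eqref{trace} follows from the Cauchy--Schwarz inequality, if $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:generic} \textup{(iii)}]
Both spaces are Einstein, so $C_\nu$ is trace free. Up to a constant factor it is the restriction to $\nu^\perp$ of
\[
\tau(X,Y,Z)=\spd{[X,Y]}{[\nu,Z]},\qquad X,Y,Z\in\mathfrak{su}(m),
\]
where the scalar product is the negative of the Killing form. With this normalization
\[
\sum_i\abs{[e_i,X]}^2=\abs X^2,\qquad\abs{[X,Y]}^2\le\tfrac2m\abs X^2\abs Y^2.
\]
Hence the squares of all components of $\tau$ add up to $1$, while those with one fixed unit argument add up to at most $2/m$. Restricting to $\nu^\perp$ lowers the total by at most $4/m$. Thus \eqref{spread} holds with $\delta=O(1/m)$, uniformly in $\nu$, and Lemma~\ref{L:spread} applies for large $m$.
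\end{proof}

\end{document}
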